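\documentclass[11pt]{amsart}

\usepackage{paralist, amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\hS}{\widehat{\mathbf{S}}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\de}{\delta}
\newcommand{\tri}{\vartriangleleft}
\DeclareMathOperator{\ls}{lsib}
\DeclareMathOperator{\drift}{drift}
\DeclareMathOperator{\energy}{energy}

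\title[Deformations of the braid arrangement and words]{Deformations of the braid arrangement and words:\\ short proofs of Bernardi's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short self-contained proofs of two theorems of Bernardi on arrangements of hyperplanes $x_a-x_b=s$ with $s\in\ZZ$. The first expresses the coboundary polynomial, and hence the number of regions, in terms of boxed trees. The second is a bijection between the regions of a transitive arrangement and a family of trees.

Both proofs read a tree as a word. The first theorem then comes from cutting a word at its first letter of level zero. The second comes from a normal form for words, and uses no counting. The normal form also gives a bijection for non-transitive arrangements, which answers a question of Bernardi.
\end{abstract}

\maketitle

\section{Introduction}
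This article is about \emph{deformations of the braid arrangement}, that is, finite sets of hyperplanes of $\RR^n$ with equations $x_a-x_b=s$, where $s\in\ZZ$. The best known ones are the Catalan, Shi, semiorder and Linial arrangements, whose enumeration was developed in \cite{Shi,Stanley,Athanasiadis,PS} among other places. Bernardi \cite{Bernardi} brought these cases under two general theorems. The first \cite[Theorem 5.2]{Bernardi} computes the coboundary polynomial of every deformation from \emph{boxed trees}, and contains a signed formula for the number of regions. The second \cite[Theorem 8.8]{Bernardi} is a bijection between regions and trees, valid for \emph{transitive} deformations.

The original proof of the first theorem passes to the limit in a gas model, expands the partition function over runs of particles, extends it by polynomiality to negative volumes, and evaluates the result with the cycle lemma. The original proof of the second encodes the regions of the $m$-Catalan arrangement, deduces surjectivity, and obtains injectivity from the first theorem.

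The closest later work is by Goregaokar and Lin \cite{GL}, who reprove the signed formula for the number of regions. They use the bijection of Levear \cite{Levear} and Bernardi \cite{Faces} for the faces of the $m$-Catalan arrangement, and compute the Euler characteristic of each region. This shows, more precisely, that every region contributes $1$ to the formula. Together with a sign-reversing involution from \cite{Bernardi}, it also yields the second theorem.

Our aim is to prove both theorems, in their full generality, by more elementary means. We use neither the regions nor the faces of the Catalan arrangement, and no topology, limit or cycle lemma. The only result we quote is Zaslavsky's formula, which serves only to deduce the signed count of regions from the coboundary polynomial.

The statements are recalled in Section~\ref{sec:def}. In Section~\ref{sec:words} we encode a tree by the list of its nodes, each with an integer \emph{level}. The two proofs, which are independent of each other, then go as follows.
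\begin{compactitem}
\item In Section~\ref{sec:cob} we consider the generating function $Z_\de$ of the integer points in a cube of side $\de$. The quotient $Z_{\de+1}/Z_\de$ gives the coboundary polynomials (Lemma~\ref{lem:clusters}), and its inverse counts boxed trees (Lemma~\ref{lem:cut}).
\item In Section~\ref{sec:bij} we attach a point of $\RR^n$ to each word, and show that each region has a unique \emph{normal} word (Proposition~\ref{prop:normal}). Transitivity is needed only to turn normality into a condition on adjacent letters (Lemma~\ref{lem:local}).
\end{compactitem}

\begin{example}
The Linial arrangement consists of the hyperplanes $x_a-x_b=1$ for $a<b$. Its normal words are the sequences $(v_1,d_1)\cdots(v_n,d_n)$, with $v_1\cdots v_n$ a permutation and $d_i\in\NN$, such that $d_1=0$ and, for all $i<n$, either $d_{i+1}<d_i$, or $d_{i+1}-d_i\in\{0,1\}$ and $v_i>v_{i+1}$. For $n=3$, the level sequences $000$, $001$, $011$, $012$ allow one permutation each, and $010$ allows three. The seven points given by $x_{v_i}=d_i+(i-1)/3$ lie one in each of the seven regions.
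\end{example}

Several ideas are borrowed. Lemma~\ref{lem:clusters} is an exact form of \cite[Lemmas 7.1 and 7.3]{Bernardi}. Lattice point counts of this kind appear in \cite{FZ}, and the role of $q$ as an exponent goes back to \cite{Stanley,Ardila}. Lemma~\ref{lem:cut} is modeled on the inversion formulas for partially commutative monoids and heaps \cite{CF,Viennot}. Our normal words adapt the lexicographic normal form of Anisimov and Knuth \cite{AK}, and the role of transitivity in such monoids was identified by Diekert \cite{Diekert}. Extremal representatives of regions were used, in other encodings, by Shi \cite{Shi} and by Bernardi. All that we need is proved below.

In Section~\ref{sec:conclusion} we return to the two questions which end \cite{Bernardi}.

\section{Definitions and known results}\label{sec:def}
This section collects the definitions of \cite{Bernardi} and states the theorems to be proved. We write $\NN=\{0,1,\ldots\}$, $[a..b]=\{i\in\ZZ \mid a\le i\le b\}$ and $[n]=[1..n]$.

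\subsection{Arrangements.}~\\
Fix $n\geq1$, $m\in\NN$, and a tuple $\bS=(S_{a,b})_{1\le a<b\le n}$ of subsets of $[-m..m]$. Let $\mA=\mA_\bS$ consist of the hyperplanes $\{x_a-x_b=s\}$ of $\RR^n$ with $a<b$ and $s\in S_{a,b}$. For $I\subseteq[n]$, let $\mA_I$ be the arrangement in $\RR^I$ given by the equations with $a,b\in I$. Its \emph{coboundary polynomial} is
$$P_I(q,y)=\sum_{\mB\subseteq\mA_I,\ \bigcap\mB\neq\emptyset}q^{\dim\bigcap\mB}\,(y-1)^{|\mB|},$$
so that $P_\emptyset=1$. We write $P_\bS=P_{[n]}$. The \emph{characteristic polynomial} of $\mA$ is $P_\bS(q,0)$. By Zaslavsky's formula \cite{Zaslavsky}, the number of regions of $\mA$ is $r_\bS=(-1)^nP_\bS(-1,0)$.

For distinct $u,v\in[n]$, we set
$$S^-_{u,v}=\big\{s\in\NN \ \big|\ \{x_v-x_u=s\}\in\mA,\text{ or } (s=0\text{ and }u>v)\big\}.$$
The tuple $\bS$ is \emph{transitive} if, for all distinct $a,b,c\in[n]$ and all $s,t\in\NN$, the conditions $s\notin S^-_{a,b}$ and $t\notin S^-_{b,c}$ imply $s+t\notin S^-_{a,c}$.

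\subsection{Trees and boxed trees.}~\\
Let $\mT(I)$ be the set of rooted plane trees in which each vertex is either an unlabeled \emph{leaf} or a \emph{node} with $m+1$ children, the nodes being labeled bijectively by $I$. The number of left siblings of a vertex $v$ is denoted by $\ls(v)$. The sum of $\ls$ over the non-root vertices on the path from the root to $v$ is denoted by $\drift(v)$. The \emph{cadet} of a node is its rightmost non-leaf child, when there is one.

We always \emph{visit} a tree depth-first: the root, then its subtrees from right to left.\footnote{This order is called postfix in \cite[Section 8.1]{Bernardi}; it is spelled out in \cite[Section 2]{Faces}.} We write $u\prec_T v$ if $\drift(u)<\drift(v)$, or if the drifts are equal and $u$ is visited before $v$.

A \emph{box} is a non-empty sequence of nodes $(v_1,\ldots,v_k)$ such that each $v_{i+1}$ is the cadet of $v_i$, and $v_i<v_{i+1}$ whenever $\ls(v_{i+1})=0$. Its \emph{energy} is the number of pairs $i<j$ such that $\ls(v_{i+1})+\cdots+\ls(v_j)\in S^-_{v_i,v_j}$. A \emph{boxed tree} (``admissible'' in \cite{Bernardi}) is a tree $T$ with a partition $B$ of its nodes into boxes. Its energy is the sum of the energies of its boxes. We set
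$$U_I(y)=\sum_{(T,B),\ T\in\mT(I)}(-1)^{|B|}\,y^{\energy(T,B)},$$
so that $U_\emptyset=1$, and we write $U_\bS=U_{[n]}$. The \emph{$\bS$-boxed trees} are the boxed trees of energy~$0$ with $T\in\mT([n])$.

Lastly, $\mT_\bS$ is the set of trees in $\mT([n])$ such that $\ls(v)\in S^-_{u,v}$ whenever $v$ is the cadet of $u$. For $T\in\mT([n])$, the polyhedron $\Psi_\bS(T)$ is defined by one inequality for each hyperplane of $\mA$. Write the hyperplane as $\{x_u-x_v=s\}$ with $s\ge0$, and $u<v$ if $s=0$. Let $c$ be the child of $v$ with $\ls(c)=s$. The inequality is $x_u-x_v<s$ if $u\prec_T c$, and $x_u-x_v>s$ otherwise.

\subsection{The two theorems.}~\\
Let $\hS=(S_{a,b})_{1\le a\le b\le N}$ be a tuple of subsets of $[-m..m]$. Given $\bk=(k_1,\ldots,k_N)\in\NN^N$ with sum $|\bk|$, we give \emph{type} $1$ to the first $k_1$ elements of $[|\bk|]$, type $2$ to the next $k_2$, and so on. Let $\hS(\bk)$ be the tuple which assigns the set $S_{a,b}$ to each pair $u<v$ of types $a\le b$. We write $\bt^\bk=\prod_a t_a^{k_a}$ and $\bk!=\prod_a k_a!$.

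\begin{thm}[{\cite[Theorems 4.2 and 5.2]{Bernardi}}]\label{thm:cob}
For every tuple $\hS$,
\begin{equation}\label{eq:main}
\sum_{\bk\in\NN^N}P_{\hS(\bk)}(q,y)\frac{\bt^\bk}{\bk!}=\Bigg(\sum_{\bk\in\NN^N}U_{\hS(\bk)}(y)\frac{\bt^\bk}{\bk!}\Bigg)^{-q}.
\end{equation}
In particular, for every tuple $\bS$,
\begin{equation}\label{eq:signed}
r_\bS=\sum_{(T,B)\ \bS\text{-boxed tree}}(-1)^{n-|B|},
\end{equation}
and the series $R(\bt)=\sum_\bk r_{\hS(\bk)}\bt^\bk/\bk!$ satisfies $\sum_\bk P_{\hS(\bk)}(q,0)\,\bt^\bk/\bk!=R(-\bt)^{-q}$.
\end{thm}

\begin{thm}[{\cite[Theorems 4.6 and 8.8]{Bernardi}}]\label{thm:bij}
For a transitive tuple $\bS$, the map $\Psi_\bS$ sends $\mT_\bS$ bijectively onto the set of regions of $\mA_\bS$.
\end{thm}

The last assertion of \cite[Theorem 5.2]{Bernardi} is that $R(\bt)=\sum_\bk|\mT_{\hS(\bk)}|\,\bt^\bk/\bk!$ when all the tuples $\hS(\bk)$ are transitive. This is immediate from Theorem~\ref{thm:bij}.

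\section{Encoding trees by words}\label{sec:words}
We now translate the above notions into the language of words.

\begin{definition}
A \emph{letter} is a pair $(v,d)\in[n]\times\NN$, with \emph{label} $v$ and \emph{level} $d$. Letters are totally ordered by level first, and then by label. Two letters $(u,d)$ and $(v,e)$ with $u\ne v$ \emph{collide} if $\{x_v-x_u=e-d\}\in\mA$. For letters $a,b$ with distinct labels, we write $a\tri b$ if $a<b$ and $a,b$ do not collide.
\end{definition}

Collision is symmetric, and letters whose levels differ by more than $m$ never collide. The definition of $S^-_{u,v}$ gives
\begin{equation}\label{eq:tri}
(u,d)\tri(v,e)\iff e-d\in\NN\setminus S^-_{u,v}.
\end{equation}

A \emph{word} is a sequence $w=a_1\cdots a_k$ of letters $a_i=(v_i,d_i)$ with distinct labels. A \emph{jump} of $w$ is an index $i$ such that $d_{i+1}>d_i+m$. A \emph{tree word} is a word without jumps which is empty or has $d_1=0$. For a tree $T$, let $w(T)$ be the list of the letters $(v,\drift(v))$, for the nodes $v$ in the order of visit. The next lemma is a labeled version of the classical encoding of Fuss--Catalan objects by area sequences.

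\begin{lemma}\label{lem:encoding}
The map $T\mapsto w(T)$ is a bijection from $\mT(I)$ to the tree words with label set $I$. The node $v_i$ has a cadet if and only if $i<|I|$ and $d_{i+1}\ge d_i$. In that case the cadet is $v_{i+1}$, and $\ls(v_{i+1})=d_{i+1}-d_i$.
\end{lemma}

\begin{proof}
Build the tree by creating its nodes in the order of visit. The node $v_1$ is the root, and $v_{i+1}$ replaces an arbitrary leaf visited after $v_i$. We claim that, just after $v_i$ is created, these leaves have drifts $d_i+m,\,d_i+m-1,\ldots,0$ in the order of visit, the first $m+1$ being the children of $v_i$. This is clear for $i=1$. If $v_{i+1}$ replaces the leaf of drift $d$, then it is followed by its children, of drifts $d+m,\ldots,d$, and by the old leaves of drifts $d-1,\ldots,0$. The claim follows by induction.

Hence the position of $v_{i+1}$ amounts to a choice of $d_{i+1}\in[0..d_i+m]$, which proves bijectivity. Moreover, $v_{i+1}$ is a child of $v_i$ exactly when $d_{i+1}\ge d_i$. Finally, if a node has a cadet, then the cadet is the next node to be visited.
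\end{proof}

A \emph{boxed word} is a word cut into non-empty increasing factors, called its \emph{boxes}. Its \emph{energy} is the number of colliding pairs of letters which share a box. By Lemma~\ref{lem:encoding}, the boxes available in a tree $T$ are exactly the non-empty increasing factors of $w(T)$. Within such a factor, $\ls(v_{i+1})+\cdots+\ls(v_j)=d_j-d_i$. By \eqref{eq:tri}, this number is in $S^-_{v_i,v_j}$ exactly when $a_i$ and $a_j$ collide. We thus have the first of the following two facts. The second is also immediate from Lemma~\ref{lem:encoding} and \eqref{eq:tri}.
\begin{compactitem}
\item[(A)] Boxed trees correspond to boxed tree words, with the same labels, number of boxes and energy.
\item[(B)] A tree $T\in\mT([n])$ is in $\mT_\bS$ if and only if $w(T)$ has no index $i$ with $a_i\tri a_{i+1}$.
\end{compactitem}

\section{Coboundary polynomials and boxed trees}\label{sec:cob}
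Here we prove Theorem~\ref{thm:cob}. We compute in the commutative ring
$$\Lambda=\QQ[q,y][z_1,\ldots,z_n]/(z_1^2,\ldots,z_n^2),$$
and write $z_I=\prod_{v\in I}z_v$, so that $z_Iz_J=0$ when $I$ meets $J$. If $f\in\Lambda$ has constant term $1$, then $1-f$ is nilpotent, so $1/f$ and $f^q=\exp(q\log f)$ are given by finite sums. For $\de\in\NN$, let
$$P=\sum_{I\subseteq[n]}P_I(q,y)\,z_I,\qquad U=\sum_{I\subseteq[n]}U_I(y)\,z_I,\qquad Z_\de=\sum_{I\subseteq[n]}z_I\sum_{x\in[0..\de-1]^I}y^{h(x)},$$
where $h(x)$ is the number of hyperplanes of $\mA_I$ containing $x$.

\begin{lemma}\label{lem:clusters}
For $\de\ge mn$, we have $P=(Z_{\de+1}/Z_\de)^q$.
\end{lemma}

\begin{proof}
A set $\mB\subseteq\mA_I$ defines a graph on $I$, with an edge $\{u,v\}$ for each hyperplane $\{x_u-x_v=s\}$ in $\mB$. Call $C=(I,\mB)$ a \emph{cluster} if $I\neq\emptyset$, this graph is connected, and $\bigcap\mB\ne\emptyset$. In that case $\bigcap\mB$ is a line $\xi+\RR(1,\ldots,1)$, where $\xi\in\NN^I$ has least coordinate $0$ and largest coordinate $\omega_C\le mn$. This line has exactly $\de-\omega_C$ points in $[0..\de-1]^I$. We set $z_C=(y-1)^{|\mB|}z_I$.

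Taking connected components identifies the pairs $(I,\mB)$ such that $\bigcap\mB\neq\emptyset$ with the sets of clusters on disjoint vertex sets, and $\bigcap\mB$ is the product of the lines of these clusters. Using also the expansion $y^{h(x)}=\sum_{\mB:\,x\in\bigcap\mB}(y-1)^{|\mB|}$, we obtain
$$P=\prod_C(1+q\,z_C)\qquad\text{and}\qquad Z_\de=\prod_C\big(1+(\de-\omega_C)\,z_C\big),$$
where $C$ runs over all clusters. Since $z_C^2=0$, it follows that $Z_{\de+1}=Z_\de\prod_C(1+z_C)$ and $P=\prod_C(1+z_C)^q$.
\end{proof}

\begin{lemma}\label{lem:cut}
For $\de\ge mn$, we have $U=Z_\de/Z_{\de+1}$.
\end{lemma}

\begin{proof}
Give a boxed word with label set $I$, $k$ boxes and energy $e$ the \emph{weight} $(-1)^ky^ez_I$. Sorting the letters $(v,x_v)$ identifies a point $x\in\NN^I$ with an increasing word, which has $h(x)$ colliding pairs. So for every $\de$, the element $1-Z_\de$ is the total weight of the boxed words with one box and levels less than $\de$. Therefore
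$$1/Z_\de=\sum_{k\ge0}(1-Z_\de)^k$$
is the total weight of all the boxed words with levels less than $\de$.

The words having a jump contribute $0$ to this total. Indeed, adding or removing a cut at the first jump keeps the boxes increasing, and changes the sign. It does not change the energy, because the letters of an increasing factor on opposite sides of a jump have levels more than $m$ apart. Hence $1/Z_\de$ is the total weight of the boxed words without jumps and with levels less than $\de$.

Now take a boxed word without jumps and with levels in $[0..\de]$. Write it as $w'w''$, where $w'$ is its longest prefix with no letter of level $0$. If both factors are non-empty, then the level drops between them, so there is a cut there and no jump. Thus $(w',w'')$ is an arbitrary pair of boxed words on disjoint labels such that
\begin{compactitem}
\item $w'$ has no jump and has levels in $[1..\de]$,
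\item $w''$ is a tree word (its levels are then at most $mn\le\de$).
\end{compactitem}
The weight of $w'w''$ is the product of the two weights. The words $w'$ have total weight $1/Z_\de$, since lowering all levels by $1$ preserves order, collisions and jumps. The words $w''$ have total weight $U$ by (A). Hence $1/Z_{\de+1}=U/Z_\de$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cob}]
The two lemmas give $P=U^{-q}$ for every tuple $\bS$. It remains to restate this identity in the variables $\bt$.

The two sides of \eqref{eq:main} have constant term $1$. Fix $\bk\neq0$, and take $\bS=\hS(\bk)$ and $n=|\bk|$. Let $\theta:\QQ[q,y][[\bt]]\to\Lambda$ be the ring homomorphism substituting for $t_a$ the sum of the $z_v$ with $v$ of type $a$. It sends $\bt^\bj/\bj!$ to the sum of the $z_I$ over the sets $I$ having $j_a$ elements of type $a$ for each $a$. For such a set, the increasing bijection $I\to[|\bj|]$ preserves types, so $P_I=P_{\hS(\bj)}$ and $U_I=U_{\hS(\bj)}$. Thus $\theta$ sends the two sides of \eqref{eq:main} to $P$ and $U^{-q}$, which are equal. For any series $F$, the coefficient of $z_{[n]}$ in $\theta(F)$ is $\bk!$ times the coefficient of $\bt^\bk$ in $F$. This proves \eqref{eq:main}.

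Setting $q=-1$ and $y=0$ in $P=U^{-q}$ gives $U_\bS(0)=P_\bS(-1,0)=(-1)^nr_\bS$, which is \eqref{eq:signed}. The assertion about $R(\bt)$ is then the case $y=0$ of \eqref{eq:main}.
\end{proof}

\section{A direct proof of the bijection}\label{sec:bij}
We turn to Theorem~\ref{thm:bij}. All words in this section have $n$ letters, and $\bS$ is arbitrary unless stated otherwise.

\subsection{The region of a word.}~\\
To a word $w=a_1\cdots a_n$ we attach the point $p=p(w)$ with coordinates $p_{v_i}=d_i+(i-1)/n$. It satisfies
\begin{equation}\label{eq:point}
d_j-d_i<p_{v_j}-p_{v_i}<d_j-d_i+1\qquad\text{for all }i<j.
\end{equation}
In particular $p$ lies in a region of $\mA$, which we denote by $\rho(w)$.

\begin{lemma}\label{lem:rho}
The map $\rho$ has the following properties.
\begin{compactenum}[(i)]
\item Every region is of the form $\rho(w)$.
\item Two words with the same letters have the same region if and only if each colliding pair appears in the same order in both.
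\item If $d_1>0$, then $w$ and $a_2\cdots a_n\,(v_1,d_1-1)$ have the same region.
\item For every $T\in\mT([n])$, we have $\rho(w(T))=\Psi_\bS(T)$.
\end{compactenum}
\end{lemma}

\begin{proof}
(i) Regions are open and invariant under translation along $(1,\ldots,1)$. So each one contains a point $x$ whose coordinates are positive and have distinct fractional parts. Let $w$ list the letters $(v,\lfloor x_v\rfloor)$ by increasing fractional part of $x_v$. Then $x$ satisfies \eqref{eq:point}, so $x\in\rho(w)$.

(ii) By \eqref{eq:point}, reversing the order of the letters $(u,d)$ and $(v,e)$ moves $p_v-p_u$ across the integer $e-d$ and no other.

(iii) The point of the second word is $p(w)-\frac1n(1,\ldots,1)$.

(iv) Let $u\neq v$ be nodes, let $s\in[0..m]$, and let $c$ be the child of $v$ with $\ls(c)=s$, so that $\drift(c)=\drift(v)+s$. By \eqref{eq:point}, $p_u-p_v<s$ holds if and only if either $\drift(u)<\drift(c)$, or $\drift(u)=\drift(c)$ and $u$ is visited before $v$. The vertices visited strictly between $v$ and $c$ lie in the subtrees of the right siblings of $c$, so their drifts exceed $\drift(c)$. Hence ``before $v$'' can be replaced by ``before $c$'', and the condition becomes $u\prec_Tc$.
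\end{proof}

\subsection{Normal words.}

\begin{definition}\label{def:normal}
A word $a_1\cdots a_n$ is \emph{normal} if $d_1=0$ and the following holds for all $i<j$:
\begin{compactitem}
\item[($*$)] if $a_j$ collides with none of $a_i,\ldots,a_{j-1}$, then $a_j<a_i$.
\end{compactitem}
\end{definition}

\begin{prop}\label{prop:normal}
Every region of $\mA$ is equal to $\rho(w)$ for exactly one normal word $w$.
\end{prop}

\begin{proof}
\emph{Existence.} By Lemma~\ref{lem:rho}(i), the region has at least one word. Among its words, finitely many minimize the sum of the levels; let $w$ be the lexicographically largest of these. Then $d_1=0$ by (iii). If $a_j$ collides with none of $a_i,\ldots,a_{j-1}$, then by (ii) we can move $a_j$ just in front of $a_i$ without changing the region. So $a_j<a_i$ by maximality.

\emph{Uniqueness.} Let $w=a_1\cdots a_n$ and $w'$ be normal words with the same region, and let $p'=p(w')$. We first show that $p'_{v_j}\ge d_j$, by induction on $j$. This is clear if $d_j=0$. Otherwise $a_j>a_1$, so by ($*$) the letter $a_j$ collides with some $a_i$ with $i<j$. Then $\{x_{v_j}-x_{v_i}=d_j-d_i\}$ belongs to $\mA$, and $p'$ is on the same side of it as $p(w)$. By \eqref{eq:point} and the induction hypothesis,
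$$p'_{v_j}>p'_{v_i}+d_j-d_i\ge d_j.$$
The level of $v$ in $w'$ is $\lfloor p'_v\rfloor$, so it is at least its level in $w$. By symmetry, $w$ and $w'$ have the same letters.

Suppose that $w$ and $w'$ first differ at position $i$, where $w$ has the letter $a$ and $w'$ has the letter $b$. Then $b=a_j$ for some $j>i$. The letters $a_i,\ldots,a_{j-1}$ precede $b$ in $w$ and follow it in $w'$, so by (ii) none of them collides with $b$. Hence $b<a$ by ($*$). By symmetry $a<b$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
Every normal word is $w(T)$ for some $T\in\mT_\bS$. If $\bS$ is transitive, then $w(T)$ is normal for every $T\in\mT_\bS$.
\end{lemma}

\begin{proof}
By ($*$) for $j=i+1$, a normal word has no index $i$ with $a_i\tri a_{i+1}$, and in particular no jump. The first claim follows from Lemma~\ref{lem:encoding} and (B).

Now let $\bS$ be transitive and $T\in\mT_\bS$. Suppose that ($*$) fails in $w(T)$ for a pair $i<j$, chosen with $j-i$ minimal. Then $a_i\tri a_j$, so $j>i+1$ by (B). Since ($*$) holds for the pair $(i+1,j)$, we also have $a_j\tri a_{i+1}$. By \eqref{eq:tri}, the transitivity of $\bS$ gives $a_i\tri a_{i+1}$, which contradicts (B).
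\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
By Lemmas~\ref{lem:encoding} and~\ref{lem:local}, the map $T\mapsto w(T)$ is a bijection from $\mT_\bS$ to the normal words. By Proposition~\ref{prop:normal}, $\rho$ is a bijection from the normal words to the regions. Their composition is $\Psi_\bS$ by Lemma~\ref{lem:rho}(iv).
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
We end with the two questions raised in \cite[Section 9.3]{Bernardi}.

\subsection{Non-transitive arrangements.}~\\
The first question asks for a description, when $\bS$ is not transitive, of a subset of $\mT_\bS$ on which $\Psi_\bS$ is bijective. Bisain and Hanson \cite{BH} reduced the signed count \eqref{eq:signed} to a plain count of trees for Ish-type arrangements, and Hetyei \cite{Hetyei} labeled the regions of arbitrary deformations by weighted digraphs. The proof of Theorem~\ref{thm:bij}, using only the first claim of Lemma~\ref{lem:local}, gives the following general answer, which we have not seen elsewhere.

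\begin{thm}
For every tuple $\bS$, the trees $T\in\mT([n])$ such that $w(T)$ is normal belong to $\mT_\bS$, and $\Psi_\bS$ maps them bijectively onto the regions of $\mA_\bS$.
\end{thm}

\subsection{Locally maximal regions.}~\\
It is shown in \cite[Section 8.3]{Bernardi} that the trees in $\mT_\bS$ correspond to the \emph{locally maximal} regions of the $m$-Catalan arrangement, and that each region of $\mA_\bS$ contains a \emph{maximal} one. The second question asks for a direct proof that these two notions agree when $\bS$ is transitive. This amounts to the injectivity of $\Psi_\bS$ on $\mT_\bS$, which Section~\ref{sec:bij} establishes without any enumeration.

\end{document}
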